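\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proofhead}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{Simplex Reflection Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reflection equation for the factorized scattering of hyperplanes in a half-space is derived in every space-time dimension $d$. For $d=3$ it is the tetrahedron reflection equation of Isaev and Kulish. All kinematic scenarios lead to one equation, which together with the $d$-simplex equation suffices for the consistency of the Zamolodchikov algebra with boundary operators. Solutions are constructed for all $d$, among them unitary free-field solutions with $d$ real spectral parameters for each reflected hyperplane.
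\end{abstract}

\section{Introduction}

Factorized scattering in $d$ space-time dimensions is governed by the $d$-simplex equation. This is the Yang--Baxter equation for $d=2$ and the tetrahedron equation \cite{Zam} for $d=3$. The higher equations go back to \cite{BS}, and many of their solutions are known (see \cite{Hie,DK,MM}). Their boundary counterparts are the reflection equation \cite{Che,Skl} for $d=2$ and the tetrahedron reflection equation of Isaev and Kulish \cite{IK} for $d=3$. The latter has been solved by means of quantized function algebras \cite{KO}, folding \cite{Yon} and quantum cluster algebras \cite{IKT}, and has found applications to lattice models \cite{KP,Ser}.

For $d\geq4$ the closest work is combinatorial. Type $B$ analogues of the higher Bruhat orders \cite{MS} were constructed for the first two levels in \cite{SV}, where the index sets that we shall meet are defined at all levels. A version based on symmetric cubillages was proposed in \cite{DKK}. We know of no earlier reflection equation, and of no solution, for $d\ge4$.

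In this paper we give both, for every $d$. We follow the kinematic method of \cite{IK}, with the broken lines replaced by broken hyperplanes. In one scenario the equation reads
\begin{equation}\label{RE}
K_1\cdots K_{d-1}\,\cR_{++}\,K_d\,\cR_{-+}=\cR_{+-}\,K_d\,\cR_{--}\,K_{d-1}\cdots K_1 ,
\end{equation}
where each $\cR_{\alpha\beta}$ is an ordered product of $2^{d-2}$ bulk operators. In Sect.~3 we show that all scenarios reduce to a single equation (Theorem 1), and that no further consistency conditions appear for any number of hyperplanes (Theorem 2).

Solutions are given in Sect.~4. Doubling the bulk spaces always produces one (Theorem 3); this extends to all $d$ the mirror argument used in \cite{CZ,Yon} for $d=2,3$. Our main construction (Theorem 4) needs no doubling. It has one oscillator in each bulk space, its $K$ mixes bulk and boundary spaces, and it contains a unitary family (Theorem 5).

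\section{Zamolodchikov Algebra for Wedges in a Half-Space}

Let $d\ge2$. Space is the half $x_0\geq0$ of $\RR^{d-1}$, with points $(x_0,x)$, $x\in\RR^{d-2}$. The moving objects are $n$ {\it wedges}
\[
x_0=|y_i|,\qquad y_i=u_i\cdot x-b_i,\qquad i=1,\dots,n .
\]
The directions $u_i\in\RR^{d-2}$ are fixed and the positions $b=(b_1,\dots,b_n)$ vary with time. The $i$-th wedge touches the boundary along its {\it edge} $x_0=y_i=0$. Its two {\it sheets}, labelled $i$ and $\bar\imath$, lie in the hyperplanes where
\[
f_i=y_i+x_0,\qquad f_{\bar\imath}=y_i-x_0
\]
vanish. These are mirror images of each other, with normals $\nu_i=(1,u_i)$ and $\nu_{\bar\imath}=(-1,u_i)$.

The labels $i$ and $\bar\imath$ both have {\it index} $i$, and we give them the signs $+$ and $-$. For a set $X$ of labels, $\ind X$ is its set of indices and $\bar X$ is its mirror image. An index is {\it doubled} in $X$ if both its labels belong to $X$. We call $X$ {\it plain} if it has no doubled index and {\it admissible} if it has at most one. Throughout,
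\[
\begin{array}{l}
J,\ S,\ T\ \mbox{ are sets of }\ d-1,\ d,\ d+1\ \mbox{ labels,}\\
I,\ D\ \mbox{ are sets of }\ d-2,\ d-1\ \mbox{ indices.}
\end{array}
\]

We assume general position: any $d-2$ of the $u_i$ are linearly independent, and so are the normals of any plain $J$. The normals of any admissible $J$ are then independent as well. Hence an admissible $S$ carries a relation $\sum_{s\in S}c_s\nu_s=0$, unique up to scale, with all $c_s\ne0$. The function $\kappa_S=\sum c_sf_s$ depends only on $b$, and it vanishes exactly when the hyperplanes of $S$ have a common point. Similarly, the relation $\sum_{i\in D}c_iu_i=0$ defines $\kappa_D=\sum c_ib_i$, which vanishes exactly when the edges of $D$ have a common point.

The hyperplanes of a plain $J$ meet at a point $p_J$. If $\kappa_{\ind J}\neq0$, exactly one of $p_J$, $p_{\bar J}$ lies in $x_0>0$, and we call it {\it visible}. To a visible vertex we attach a generator $A_J$ with an index in a space $V_J$. The edges of $I$ meet at a boundary point $q_I$. To it we attach a boundary operator $B_I$ with an index in a space $W_I$. A monomial of the algebra is a configuration of wedges with a generator at each vertex.

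A configuration changes through events of two kinds.
\begin{itemize}
\item The sheets of a plain $S$ pass through one point with $x_0>0$. The simplex which they bound is inverted.
\item The edges of $D$ pass through one point. The $2^{d-2}$ visible vertices $J$ with $\ind J=D$ are absorbed by the boundary, and the vertices $\bar J$ are emitted.
\end{itemize}
The corresponding defining relations are
\begin{align}
\prod_{s\in S}A_{S\setminus s}&=R_S\prod_{s\in S}A'_{S\setminus s},\label{ZA1}\\
\prod_{i\in D}B_{D\setminus i}\prod_{J}A_J&=K_D\prod_{i\in D}B'_{D\setminus i}\prod_{J}A'_{\bar J},\label{ZA2}
\end{align}
where primes mark the configuration after the event. The operators $R_S$, $K_D$ depend only on the directions and spectral parameters of the wedges involved. The reverse event has the inverse operator. We always write $R_S$, $K_D$ for the operator belonging to the direction in which the event is passed. For $d=3$ these are the relations of \cite{IK}.

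A {\it motion} is a piecewise linear path in the space of positions $b$ which crosses the walls $\kappa_S=0$ ($S$ plain) and $\kappa_D=0$ transversally, and avoids the intersections of distinct walls. Its {\it amplitude} is the product of the operators of its events, written from left to right in order of time. Simultaneous events occur at different points, so their operators commute. The algebra is {\it consistent} if the amplitude depends only on the end points of the motion.

The first consistency condition comes from $d+1$ hyperplanes forming an admissible set $T$. The linear relations between their normals form a plane, so they can be written as $\sum_{t\in T}\nu_t\otimes z_t=0$ with pairwise non-parallel $z_t\in\RR^2$. The vector $\zeta=\sum f_tz_t$ determines the configuration up to translation, and the event $T\setminus t$ occurs when $\zeta\parallel z_t$. The two half-turns from a generic $\zeta_0$ to $-\zeta_0$ cross these $d+1$ lines in opposite orders. This gives the $d$-simplex equation
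\begin{equation}\label{SE}
R_{T\setminus t_0}R_{T\setminus t_1}\cdots R_{T\setminus t_d}=R_{T\setminus t_d}\cdots R_{T\setminus t_1}R_{T\setminus t_0}.
\end{equation}
The order $t_0,\dots,t_d$ and the direction of each event are dictated by the geometry (cf.\ \cite{HN}). In the half-space only plain $T$ occur. The others will be used in Sect.~4.

\section{Reflection Equations in $d$ Dimensions}

The second condition comes from $d$ wedges. Write the relations between $u_1,\dots,u_d$ as $\sum u_i\otimes z_i=0$, $z_i\in\RR^2$, and put
\[
\zeta=\sum_i b_iz_i=-\sum_iy_iz_i,\qquad z_\eps=\sum_i\eps_iz_i,\quad \eps\in\{+,-\}^d .
\]
Again $\zeta$ determines the configuration up to translation. We write $[z,z']$ for the determinant of two plane vectors. General position means that $[z_i,z_j]\neq0$ for $i\ne j$ and that all $[z_i,z_\eps]\neq0$.

The edges with indices different from $i$ meet when $\zeta\parallel z_i$. Call the operator of this event $K_i$. On the sheets with signs $\eps$ we have $y_i=-\eps_ix_0$, so they meet when $\zeta=x_0z_\eps$, that is, on the ray through $z_\eps$. Call this operator $R_\eps$.

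The bulk vertices are labelled by pairs $(i,\eps)$, where $i$ is the omitted index and $\eps_i$ is ignored. In other words, they are the edges of the cube $\{+,-\}^d$. The height of the vertex $(i,\eps)$ is
\begin{equation}\label{height}
x_0=[z_i,\zeta]\,/\,[z_i,z_\eps].
\end{equation}
The operator $R_\eps$ acts on the $d$ spaces $(i,\eps)$. The operator $K_i$ acts on the spaces $(i,\cdot)$ and on the $d-1$ spaces $W_I$ with $i\notin I$.

A {\it scenario} is a choice of the $z_i$ and of an initial vector $\zeta_0$ not parallel to any $z_i$ or $z_\eps$. Comparing the counterclockwise and the clockwise half-turn from $\zeta_0$ to $-\zeta_0$, we obtain the {\it $d$-simplex reflection equation}
\begin{equation}\label{GRE}
\prod^{\circlearrowleft}\{K_i,R_\eps\}=\prod^{\circlearrowright}\{K_i,R_\eps\}.
\end{equation}
On each side the operators stand in the order in which their rays $\pm z_i$, $z_\eps$ are met. Each side contains all $d$ operators $K_i$ and $2^{d-1}$ of the $R_\eps$. It acts on $d\,2^{d-2}$ bulk spaces and $d(d-1)/2$ boundary spaces.

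\head{An explicit scenario.}
Take $z_i=\Lambda^i(\cos\alpha_i,\sin\alpha_i)$ with $0<\alpha_1<\dots<\alpha_d<\pi$ and $\Lambda$ large, and $\zeta_0=(1,0)$. The rays $z_\eps$ cluster around $\eps_dz_d$, and the sign of $[z_d,z_\eps]$ is $-\eps_{d-1}$. Suppose that $\eps$ and $\eps'$ last differ at a place $j<d$, with $\eps_j=+$. Then $[z_\eps,z_{\eps'}]$ has the sign of $\eps_d[z_j,z_d]$, so $\eps$ is met before $\eps'$ on either half-turn. Hence (\ref{GRE}) becomes (\ref{RE}), with
\[
\cR_{\alpha\beta}=\prod_{\eps_1,\dots,\eps_{d-2}}R_{\eps_1\dots\eps_{d-2}\alpha\beta}
\]
ordered from left to right by decreasing $\sum_j\eps_j2^j$.

For $d=2$ this is the usual reflection equation,
\[
K_1R_{++}K_2R_{-+}=R_{+-}K_2R_{--}K_1 .
\]
For $d=3$ it is
\[
K_1K_2R_{+++}R_{-++}K_3R_{+-+}R_{--+}=R_{++-}R_{-+-}K_3R_{+--}R_{---}K_2K_1 ,
\]
which is eq.~(17) of \cite{IK} with the two sides exchanged, the positive sheets of the wedges $1,2,3$ being $z,\bar y,x$. The first new case, $d=4$, acts on $16+6$ spaces:
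\begin{multline*}
K_1K_2K_3\,R_{++++}R_{-+++}R_{+-++}R_{--++}\\
\times K_4\,R_{++-+}R_{-+-+}R_{+--+}R_{---+}\\
=R_{+++-}R_{-++-}R_{+-+-}R_{--+-}\,K_4\\
\times R_{++--}R_{-+--}R_{+---}R_{----}\,K_3K_2K_1 .
\end{multline*}

\head{All other scenarios.}
The six scenarios considered in \cite{IK} are related by relabelling and inversion. For $d\geq4$ this is not enough, because the shape of $K_i$ itself varies. By (\ref{height}), its incoming spaces are selected by the sign of $\sum_j\eps_j[z_i,z_j]$. For $d=4$ they may form a face of the three-dimensional cube, or a corner with its three neighbours. The difference disappears in the crossed channel, where $K_i$ is regarded as a boundary state, as in \cite{GZ} for $d=2$.

Exchanging the names of the sheets of a wedge replaces $z_i$ by $-z_i$. So we may assume that the counterclockwise half-turn meets $z_1,\dots,z_d$ in this order. The clockwise one then meets $-z_d,\dots,-z_1$. Put $\mathcal Q=\{\eps:[\zeta_0,z_\eps]>0\}$.

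Let the $V_J$ be finite-dimensional, and transpose all the bulk spaces that are visible at $\zeta_0$. Then $K_i$ becomes a row vector $k_i$ in its $2^{d-1}$ bulk spaces, whose entries are operators in the boundary spaces. Each $R_\eps$ becomes a partial transpose, which we call $r_\eps$ if $\eps\in\mathcal Q$. For $\eps\notin\mathcal Q$ we assume that the partial transpose is invertible, and call it $r_\eps^{-1}$.

\head{Theorem 1.} {\it In every scenario, equation (\ref{GRE}) is equivalent to
\begin{equation}\label{cube}
k_1k_2\cdots k_d\;\prod_{\eps\in\{+,-\}^d}r_\eps=k_d\cdots k_2k_1 ,
\end{equation}
where $r_\eps$ stands to the left of $r_{\eps'}$ whenever $\eps>\eps'$ componentwise.}

\proofhead
Two operators $r_\eps$ share a space only if they are neighbours in the cube, so the product is well defined.

Fix a vertex $(i,\eps)$ and put $z'=\sum_{j\neq i}\eps_jz_j$. By (\ref{height}), the vertex is visible in the half-plane bounded by $\RR z_i$ that contains $z'$. Going through this half-plane from $z_i$ to $-z_i$, one meets first $z'+z_i$ and then $z'-z_i$. One of $\pm\zeta_0$ cuts this arc into two parts. The first part belongs to the counterclockwise half-turn and the second to the clockwise one.

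Now follow the world line of the vertex away from $K_i$. On the left side of (\ref{GRE}) it passes through those of its two $R$'s which lie in $\mathcal Q$, the one with $\eps_i=+$ first. On the right side it passes through the remaining ones, the one with $\eps_i=-$ first. After the transposition every line is read away from $K_i$. Thus (\ref{GRE}) is equivalent to
\[
k_1\cdots k_d\prod_{\eps\in\mathcal Q}r_\eps=k_d\cdots k_1\Bigl(\,\prod_{\eps\notin\mathcal Q}r_\eps\Bigr)^{-1},
\]
with both products ordered as in the theorem. Since all $[\zeta_0,z_i]>0$, no element outside $\mathcal Q$ is greater than an element of $\mathcal Q$. The two products therefore combine into the one in (\ref{cube}). \qed

In the boundary spaces, $k_1\cdots k_d$ and $k_d\cdots k_1$ are the two sides of a $(d-1)$-simplex equation. So (\ref{cube}) is that equation up to an exchange factor, which is a $2\times\dots\times2$ block of bulk operators.

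\head{Any number of wedges.}
It remains to see that larger systems impose nothing new.

\head{Theorem 2.} {\it Suppose that (\ref{SE}) holds for every plain $T$, and (\ref{GRE}) for every set of $d$ wedges. Then the algebra (\ref{ZA1}), (\ref{ZA2}) is consistent for every $n$.}

\proofhead
Remove from $\RR^n$ the positions at which a plain set of $d+2$ hyperplanes, or a set of $d+1$ edges, has a common point. These form finitely many subspaces of codimension 3, so the remaining open set $U$ is simply connected. A closed motion bounds a disc in $U$, which can be cut into arbitrarily small triangles whose sides are motions. It therefore suffices to show that each $b^*\in U$ has a neighbourhood in which every closed motion has amplitude 1.

In a small ball around $b^*$, each event takes place near a point $p$ at which its sheets or edges meet for $b=b^*$. Events belonging to different points $p$ involve different vertices. So the amplitude is a tensor product over $p$ of amplitudes of the subsystems passing through $p$.

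A point with $x_0>0$ lies on at most one sheet of each wedge. There are thus two cases. If $p$ lies on $d$ sheets in the bulk, or on $d-1$ edges, a single wall is crossed equally often in both directions, and the amplitude is 1. If $p$ lies on $d+1$ sheets in the bulk, or on $d$ edges, the motion gives a loop in the punctured $\zeta$-plane. Its amplitude is conjugate to a power of the amplitude of a full turn, which is 1 by (\ref{SE}) or (\ref{GRE}). \qed

\section{Solutions}

Both constructions start from a {\it resolved} system. Choose heights $h_1<\dots<h_n$ and consider, in the whole of $\RR^{d-1}$, the $2n$ hyperplanes given by
\[
f_i=y_i+(x_0-h_i),\qquad f_{\bar\imath}=y_i-(x_0-h_i).
\]
The hyperplanes $i$ and $\bar\imath$ meet only at height $h_i$. Hence every set of hyperplanes with a common point is admissible. The vertices are the points $p_J$ for all admissible $J$, and the events are the inversions of admissible sets $S$.

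For small $h$, the boundary vertex $q_I$ splits into the $(d-2)2^{d-3}$ vertices with $\ind J=I$. The event $D$ splits into the $(d-1)2^{d-2}$ events with $\ind S=D$. If such an $S$ has doubled index $k$ and signs $\eps_j$ for $j\neq k$, its event occurs at
\begin{equation}\label{order}
\kappa_D=\sum_{j\in D\setminus k}c_j\eps_j(h_k-h_j).
\end{equation}

\subsection{Doubling}

\head{Theorem 3.} {\it Let invertible operators $R_S$ be given for all admissible $S$, and let (\ref{SE}) hold for all admissible $T$. Put
\[
{\bf V}_J=V_J\otimes V_{\bar J},\qquad {\bf R}_S=R_S\otimes R_{\bar S},\qquad W_I=\bigotimes_{\ind J=I}V_J ,
\]
where $R_{\bar S}$ belongs to the mirror image of the event $S$. Let $K_D$ be the product of the $R_S$ with $\ind S=D$, in the order in which $\kappa_D$ passes the values (\ref{order}). Then $({\bf R},K)$ solves (\ref{SE}) and (\ref{GRE}).}

\proofhead
Equation (\ref{SE}) for $\bf R$ is the tensor product of the equations for $T$ and $\bar T$.

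In the resolved system of $d$ wedges, at most $d+1$ hyperplanes pass through any point. The argument of Theorem 2 therefore applies on the whole space of positions, using (\ref{SE}) alone. So every closed motion has amplitude 1.

In the $\zeta$-plane the walls are now affine lines. Those with $i\notin\ind S$ are parallel to $z_i$, and those of the plain sets $\eps$ and $-\eps$ are parallel to $z_\eps$. A large circle crosses the first group consecutively near each of the rays $\pm z_i$, which gives $K_i$ or its inverse. Near the ray $z_\eps$ it gives $R_\eps\otimes R_{-\eps}={\bf R}_\eps$. If two rays $z_\eps$ coincide, their operators act on different spaces and commute. The triviality of the amplitude of this circle is (\ref{GRE}). \qed

For $d=3$ the operator $K_D$ is the tetrahedral composite of \cite{Yon}. For $d=4$ the theorem applies to {\it every} invertible constant solution $R$ of the 4-simplex equation, in the following scenario. Take $u_i=(1/t_i,t_i)$ with distinct $t_i>0$, put $t_{\bar\imath}=-t_i$, and rescale $f_i,f_{\bar\imath}$ by $t_i$. The normals become $(t_s,1,t_s^2)$, and $\kappa_S$ is the divided difference of the $f_s$ at the nodes $t_s$. Assign $R$ to the passage from $\kappa_S<0$ to $\kappa_S>0$, with the spaces $V_{S\setminus s}$ ordered by $t_s$.

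For a set $T$ we may take $z_s=(1,t_s)/\prod_{r\in T\setminus s}(t_s-t_r)$, and then $\kappa_{T\setminus s}=\zeta_2-t_s\zeta_1$. The two half-turns from $(0,-1)$ to $(0,1)$ pass all five events in the positive direction, in increasing and in decreasing order of $t_s$. Hence (\ref{SE}) is the standard 4-simplex equation for every $T$.

\subsection{One field in each bulk space}

We now solve the equations in direct sums, as is done for the bulk equations in \cite{Hie,DK}, and pass to tensor products afterwards. The idea is to attach to each configuration a basis of one fixed space of polynomials. Bases made of products of linear forms, and the triangularity argument of Step 1 below, are adapted from zonotopal algebra \cite{HR,Len}. The bulk matrix serves only as an ingredient. The main task is to restore the mirror symmetry, which the heights $h_i$ destroy.

Let $L$ be a $d$-dimensional space of linear forms over a field of characteristic other than 2. Let $\rho$ be a linear involution of $L$, extended to polynomials. The spectral parameters of the $i$-th wedge are two forms $\ell_i^+,\ell_i^-\in L$, one for each side of the sheet $i$. They need not be related to $u_i$. Put
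\[
\ell_{\bar\imath}^\pm=\rho\,\ell_i^\pm,\qquad E_i=\operatorname{span}(\ell_i^+,\ell_{\bar\imath}^-),\qquad Q_i^\pm=\ell_i^\pm\ell_{\bar\imath}^\pm=\rho\,Q_i^\pm .
\]
We impose two conditions.
\begin{itemize}
\item[(G)] Any $d$ forms $\ell_s^{\sigma_s}$ with distinct labels are independent, provided that the set of labels is admissible, or has exactly two doubled indices one of which, $k$, is represented by $\ell_k^+,\ell_{\bar k}^-$.
\item[(H)] $E_i+\rho E_j=\rho E_i+E_j$ for all $i\neq j$.
\end{itemize}
For $d\leq4$, (G) implies (H), both sides being $L$. Examples for all $d$ are given in Sect.~4.3.

Fix a sign $\theta$. Define
\begin{equation}\label{PI}
P_I=\sum_{k\in I}\ \prod_{j\in I,\;j<k}E_j\prod_{j\in I,\;j>k}\rho E_j ,\qquad W_I=\{w\in P_I:\rho w=\theta w\},
\end{equation}
where a product of subspaces means the span of the products of their elements. Choose a basis of each $W_I$. The spaces $V_J$ are one-dimensional.

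For an event $S$, let $\sigma_s$ be the sign of $f_s(p_{S\setminus s})$ before the event. Define the $d\times d$ matrix $R_S$, with row $s$ attached to the vertex $S\setminus s$, by
\begin{equation}\label{Rdef}
\ell_s^{\sigma_s}=\sum_{t\in S}(R_S)_{st}\,\ell_t^{-\sigma_t}.
\end{equation}

For an event $D$, let $\sigma_j$ be the sign of $y_j(q_{D\setminus j})$. Consider the following polynomials of degree $d-1$:
\begin{equation}\label{Kdef}
\begin{array}{ll}
Q_j^{\sigma_j}\,w,& j\in D,\ \ w\mbox{ in the basis of }W_{D\setminus j};\\[2mm]
\displaystyle(1+\theta\rho)\prod_{j\in J}\ell_{\bar\jmath}^-\prod_{\bar\jmath\in J}\ell_j^+,\quad& J\mbox{ visible},\ \ \ind J=D .
\end{array}
\end{equation}
The event changes all $\sigma_j$ to $-\sigma_j$ and all $J$ to $\bar J$. Define $K_D$ as the matrix that expresses the list (\ref{Kdef}) before the event through the list after it.

\head{Theorem 4.} {\it Assume (G) and (H). Then the two lists are bases of the same space, so that $K_D$ is well defined and invertible. The matrices $R_S$, $K_D$ satisfy (\ref{SE}) and (\ref{GRE}) in direct sums, for every $d$ and in every scenario.}

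\proofhead
{\it Step 1: independence.} Take any family $\Sigma$ of hyperplanes of the resolved system, in a position with no event. To each of its vertices attach the polynomial
\begin{equation}\label{phi}
\varphi_J=\prod_{s\in\Sigma\setminus J}\ell_s^{\,\sgn f_s(p_J)} .
\end{equation}
We claim that these are linearly independent.

Choose a linear function $\lambda$ on $\RR^{d-1}$, close to $x_0$, such that for every admissible $J$ all the coefficients in
\[
\lambda-\lambda(p_J)=\sum_{s\in J}\lambda_sf_s
\]
are non-zero. If $k$ is doubled in $J$, then $x_0-h_k=(f_k-f_{\bar k})/2$, and so $\lambda_k>0>\lambda_{\bar k}$. Let $\xi_J\neq0$ be a common zero of the $d-1$ forms $\ell_s^{\sgn\lambda_s}$, $s\in J$. By (G), no $\ell_t^\pm$ with $t\notin J$ vanishes at $\xi_J$. Thus $\varphi_J(\xi_J)\neq0$.

Suppose that $\varphi_{J'}(\xi_J)\neq0$ for some $J'\neq J$. Then $f_s(p_{J'})$ has the sign opposite to $\lambda_s$ for $s\in J\setminus J'$, and it vanishes for $s\in J\cap J'$. Hence $\lambda(p_{J'})<\lambda(p_J)$. The matrix $\varphi_{J'}(\xi_J)$ is therefore triangular with non-zero diagonal, which proves the claim.

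{\it Step 2: the span does not move.} The sign of $f_s(p_J)$ changes only in the event $J\cup s$. In an event $S$ all the signs $\sigma_s$ are reversed, since $c_sf_s(p_{S\setminus s})=\kappa_S$. So the $d$ polynomials $\varphi_{S\setminus s}$ change from $g\,\ell_s^{\sigma_s}$ to $g\,\ell_s^{-\sigma_s}$, with a common factor $g$, and the others do not change.

By (G), the two bases are related by the invertible matrix (\ref{Rdef}). Hence the span $P$ of the $\varphi_J$ does not depend on the positions, and the amplitude of any motion is the transition matrix between its initial and final bases. Taking $\Sigma=T$ proves (\ref{SE}).

{\it Step 3: $P_I$ is invariant under $\rho$.} Let $\Sigma$ consist of both hyperplanes of each wedge of $I$. A vertex $J$ with doubled index $k$ lies at height $h_k$. Let $j<k$. If $j\in J$, then $f_{\bar\jmath}=-2(h_k-h_j)<0$ at the vertex, and if $\bar\jmath\in J$, then $f_j>0$. So the factor of $\varphi_J$ with index $j$ runs over the basis $\ell_{\bar\jmath}^-,\ell_j^+$ of $E_j$. For $j>k$ it runs in the same way over a basis of $\rho E_j$. The $\varphi_J$ of this subsystem therefore form a basis of $P_I$.

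Now change the order used in (\ref{PI}) by exchanging two adjacent indices $k<k'$. Only the terms $k$ and $k'$ are affected. Their sum has the form $X(E_k+\rho E_{k'})Y$ before the exchange and $X(E_{k'}+\rho E_k)Y$ after it. These agree by (H). So $P_I$ is independent of the order. Since $\rho$ acts on (\ref{PI}) by reversing the order, $\rho P_I=P_I$.

{\it Step 4: the half-space basis.} Let $\Sigma$ consist of all $2n$ hyperplanes. Take $b$ off the walls of Sect.~2, and $h$ small. For plain $J$ the signs in (\ref{phi}) are those at $h=0$, so $\varphi_{\bar J}=\rho\varphi_J$. A vertex with $\ind J=I$ is close to $q_I$, where $f_j$ and $f_{\bar\jmath}$ both have the sign of $y_j$ for $j\notin I$. By Steps 1 and 3,
\begin{equation}\label{dec}
P=\bigoplus_{J\ {\rm visible}}\operatorname{span}(\varphi_J,\rho\varphi_J)\ \oplus\ \bigoplus_I\ P_I\prod_{j\notin I}Q_j^{\,\sgn y_j(q_I)} .
\end{equation}
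Every summand is invariant under $\rho$. Hence the eigenspace $P^\theta$ of $\rho$ in $P$ has the basis
\begin{equation}\label{basis}
(1+\theta\rho)\varphi_J\quad(J\mbox{ visible}),\qquad w\prod_{j\notin I}Q_j^{\,\sgn y_j(q_I)}\quad(w\mbox{ in the basis of }W_I).
\end{equation}
By Step 2, the space $P^\theta$ is the same for all $b$. For the system consisting of the wedges of $D$ alone, (\ref{basis}) is the list (\ref{Kdef}). This proves the first assertion.

{\it Step 5: the events.} Consider a motion of $n$ wedges in the half-space. In an event $S$ only the $d$ elements $(1+\theta\rho)\varphi_{S\setminus s}$ of (\ref{basis}) change. Multiplying (\ref{Rdef}) by $g$ and applying $1+\theta\rho$ shows that they change by $R_S$.

In an event $D$ at a boundary point $p$, only the elements with $\ind J=D$ or $I\subset D$ change. They are the polynomials (\ref{Kdef}) multiplied by the common $\rho$-invariant factor $\prod_{j\notin D}Q_j^{\sgn y_j(p)}$. So they change by $K_D$.

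The amplitude of a motion is thus the transition matrix between two bases of $P^\theta$, and depends only on the end points. For $n=d$ this is (\ref{GRE}). \qed

The proof also gives a product formula: $K_D$ is the restriction to the $\theta$-eigenspace of the product of the matrices (\ref{Rdef}) in the order (\ref{order}).

\head{The reflection matrix does not split.}
Let $d\geq4$, or $d=3$ and $\theta=+$. Fix $j\in D$, and suppose that $\ell_j^+$, $\ell_j^-$ and the $\ell_i^{-\sigma_i}$, $i\in D\setminus j$, are independent. Then the block of $K_D$ leading from $W_{D\setminus j}$ to the bulk spaces is not zero.

To see this, let $\xi\ne0$ be a common zero of the $\ell_i^{-\sigma_i}$, $i\in D$. All boundary polynomials in the list after the event vanish at $\xi$. Choose $k\in D\setminus j$ and put $\psi=\prod_{i\in D\setminus\{j,k\}}\ell_{\bar\imath}^{-\sigma_i}$. Each factor lies in $E_i$ or $\rho E_i$, so $\psi\in P_{D\setminus j}$ by the independence of the order proved in Step 3. By (G) and our supposition, $\psi(\xi)\neq0$ and $Q_j^{\sigma_j}(\xi)\neq0$. For $d\geq4$ we have $(\rho\psi)(\xi)=0$, and for $d=3$ we have $\psi=1$. So $Q_j^{\sigma_j}(\psi+\theta\rho\psi)$ does not vanish at $\xi$, and its expansion must contain bulk polynomials.

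\head{Tensor products.}
Any functor that turns direct sums into tensor products converts Theorem 4 into a solution of (\ref{SE}) and (\ref{GRE}) as originally stated.
\begin{itemize}
\item The symmetric algebra gives a free-boson solution with one oscillator in each bulk space. Particle number is conserved, so all sums are finite.
\item The exterior algebra gives a finite-dimensional free-fermion solution, with two-dimensional bulk spaces and graded tensor products.
\item Over a finite field, $R_S$ and $K_D$ are bijections of finite sets. Their permutation matrices give a finite-dimensional ungraded solution.
\end{itemize}

\subsection{Examples}

\head{A unitary family.}
Give the $i$-th wedge a real velocity parameter $v_i$ and a coupling $\gamma_i>0$, shared by its two labels. The sheets then have space-time normals $(\nu_s,v_s)$. Put
\begin{equation}\label{phys}
\ell_s^\pm=(\nu_s,\;v_s\pm{\rm i}\gamma_s)\in L=\mathbb{C}^d ,
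\end{equation}
and let $\rho$ change the sign of the first coordinate, as the mirror does. Each wedge has the $d$ real parameters $u_i,v_i,\gamma_i$.

Assume that the $\gamma_i$ are distinct, and that $\sum c_sv_s\neq0$ for all admissible $S$. The latter holds for generic $v$. Indeed, for $d\geq3$ an undoubled index of $S$ enters with a non-zero coefficient, and for $d=2$, $S=\{k,\bar k\}$, the sum is proportional to $v_k$.

\head{Theorem 5.} {\it The forms (\ref{phys}) satisfy (G) and (H) for every $d$. In suitably normalized bases of the spaces $V_J$ and $W_I$, all $R_S$ and $K_D$ are unitary. With $c_s$ normalized by $\kappa_S>0$ before the event,
\begin{equation}\label{Runit}
(R_S)_{st}=\delta_{st}+\frac{2{\rm i}\,g_sg_t}{\sum_r c_rv_r-{\rm i}\sum_r g_r^2},\qquad g_s=\sgn(c_s)\sqrt{\gamma_s|c_s|}\,.
\end{equation}}

\proofhead
Let $e_0$ and $e$ be the first and last coordinate vectors of $L$, and let $\Pi$ be their span. Modulo $\Pi$, all four forms of the $i$-th wedge equal $u_i$. The space $E_i$ contains $e_0+{\rm i}\gamma_ie$, and $\rho E_j$ contains $e_0-{\rm i}\gamma_je$. Hence $E_i+\rho E_j=\Pi+\operatorname{span}(u_i,u_j)$. This space is invariant under $\rho$, which gives (H).

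For admissible $S$, the determinant in (G) is a non-zero multiple of $\sum c_s(v_s+{\rm i}\sigma_s\gamma_s)$, whose real part is not zero. Suppose instead that $k$ and $j$ are doubled. The difference of the two forms with index $j$ is proportional to $e_0$ or to $e_0\pm{\rm i}\gamma_je$. Together with $e_0+{\rm i}\gamma_ke$ it spans $\Pi$. Modulo $\Pi$, the $d$ forms give $d-2$ independent vectors $u_i$. This proves (G).

With the stated normalization, $\sigma_s=\sgn c_s$. We have
\[
\ell_s^{\sigma_s}=\ell_s^{-\sigma_s}+2{\rm i}\sigma_s\gamma_se,\qquad \sum_tc_t\,\ell_t^{-\sigma_t}=\Bigl(\sum_rc_rv_r-{\rm i}\sum_r g_r^2\Bigr)e .
\]
So (\ref{Rdef}) gives (\ref{Runit}) with $g_sg_t$ replaced by $\sigma_s\gamma_sc_t$. Now multiply each $\varphi_J$ by $\sqrt{\omega_J}$, where
\[
\omega_J=|\det(\nu_s)_{s\in J}|\prod_{s\in J}\gamma_s .
\]
By Cramer's rule $\omega_{S\setminus s}$ is proportional to $|c_s|/\gamma_s$, and the matrix becomes (\ref{Runit}). It is the identity on the orthogonal complement of the real vector $g$. On $g$ its eigenvalue is a ratio of complex conjugate numbers. So it is unitary.

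Consequently, the scalar product on $P$ in which the $\sqrt{\omega_J}\,\varphi_J$ are orthonormal does not depend on $b$. The sum (\ref{dec}) is orthogonal. Its summand $I$ is isometric to $P_I$, with the scalar product defined in the same way by the wedges of $I$ alone. Also $\omega_{\bar J}=\omega_J$. Choose orthonormal bases of the $W_I$, and multiply $(1+\theta\rho)\varphi_J$ by $\sqrt{\omega_J/2}$. All the bases (\ref{basis}) are then orthonormal, so $K_D$ is unitary. \qed

The Fock space operators obtained from this family are unitary too. The supposition used above to show that $K_D$ does not split holds here, because $\ell_j^+-\ell_j^-$ is proportional to $e$ and the $\nu_i$, $i\in D$, are independent.

For $d=2$, (\ref{Runit}) is the rational one-magnon scattering matrix, and $K$ is $\bigl((v-{\rm i}\gamma)/(v+{\rm i}\gamma)\bigr)^{\pm1}$ for $\theta=+$ and $-1$ for $\theta=-$. For $d=3$ and $\theta=+$, $K$ is a $4\times4$ matrix. For $d=4$ we have $P_I=L$. Then $K$ is a $13\times13$ matrix for $\theta=+$, and a $7\times7$ matrix for $\theta=-$, with one oscillator in each of its seven spaces.

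\head{A family with other involutions.}
Let $d\geq4$, and let both eigenspaces $L_\pm$ of $\rho$ have dimension at least 2. Put
\[
\ell_i^\pm=m_i+a_i^\pm n_i,\qquad m_i\in L_+,\quad n_i\in L_- ,
\]
with scalars $a_i^\pm$. For generic parameters, any two forms with labels $i$ and $\bar\imath$ span $\operatorname{span}(m_i,n_i)$. Hence $\rho E_i=E_i$, and (H) holds.

Two doubled indices generically span four dimensions, and a form with an undoubled index is an arbitrary vector of $L$. So each determinant in (G) is a non-zero polynomial in the parameters. Thus (G) holds generically, and for given $n$ it can be satisfied over any sufficiently large finite field of odd characteristic. The space $P_I$ has a basis of products of the $m_j$ and $n_j$, half of which are even. Therefore $\dim W_I=(d-2)2^{d-4}$ for either sign $\theta$.

\section{Conclusion}

The reflection equation and the tetrahedron reflection equation are the first two members of the sequence (\ref{GRE}). Each member has the scenario-independent form (\ref{cube}), completes the consistency conditions of the algebra with boundary operators, and has unitary solutions with spectral parameters.

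The solutions of Theorem 4 are of free-field type, while Theorem 3 allows interacting bulk operators at the price of doubling them. We have not constructed interacting solutions without doubling for $d\geq4$. The proof of Theorem 4 indicates what is needed: an involution of the resolved boundary space that compensates for reversing the heights. In the linear case it is supplied by (H), which is a real restriction only from $d=5$ on. We have also not treated commuting transfer matrices, for which a second boundary and a dual equation would be required, as in \cite{Skl}.

\end{document}
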